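\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short computation of the mod-$p$ Bernstein center}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$ and let $G$ be a locally pro-$p$ group in which only central elements have an open centraliser. Ardakov and Schneider proved that the center of the category of smooth $k$-linear representations of $G$ is a completion of the group ring $k[Z(G)]$. We give a self-contained proof of about one page. It evaluates a natural endomorphism on the generator of a permutation module $k[G/U]$ and shows, by counting modulo $p$, that each coset occurring in the result contains a central element.
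\end{abstract}

\maketitle

\section{Introduction}

Let $\Mod(G)$ be the category of smooth representations of a locally profinite group $G$ over a field $k$. Its \emph{Bernstein center} $\mathfrak{Z}(G)$ is the $k$-algebra whose elements are the families of $G$-equivariant linear maps $T_V : V \to V$, one for each $V$ in $\Mod(G)$, that commute with all morphisms.

For complex representations of a reductive $p$-adic group, Bernstein \cite{Ber} identified this algebra with the ring of regular functions on the variety of cuspidal supports. In characteristic $p$ it is far smaller. Dotto \cite{Dot} used the Hecke algebras of Serre weights to show that, for split semisimple groups with connected Dynkin diagram, one obtains a local ring once a central character is fixed. The complete answer is due to Ardakov and Schneider \cite{AS}. To state it, write $Z(G)$ for the center of $G$ and put
\[ \widehat{k[Z(G)]} := \varprojlim_{Z'} \, k[Z(G)/Z'], \]
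the limit being over the compact open subgroups $Z'$ of $Z(G)$. The action of $Z(G)$ on smooth representations extends to a $k$-algebra homomorphism $\Phi_G : \widehat{k[Z(G)]} \to \mathfrak{Z}(G)$, recalled in \S\ref{sec:perm}. The purpose of this note is to give a short proof of their main result, \cite{AS} Thm.\ 1.1.

\begin{theorem}[Ardakov--Schneider]\label{thm:main}
Assume that $k$ has characteristic $p$, that $G$ has an open pro-$p$ subgroup, and that every element of $G$ with an open centraliser is central. Then $\Phi_G : \widehat{k[Z(G)]} \to \mathfrak{Z}(G)$ is an isomorphism.
\end{theorem}

The group $Z(G)$ inherits these hypotheses, whence the following

\begin{corollary}
For $G$ and $k$ as in Thm.\ \ref{thm:main}, the $k$-algebras $\mathfrak{Z}(Z(G))$ and $\mathfrak{Z}(G)$ are isomorphic via $\Phi_G \circ \Phi_{Z(G)}^{-1}$.
\end{corollary}

The proof in \cite{AS}, the only one in this generality that we know of, embeds $\mathfrak{Z}(G)$ into the ring of $G \times G$-endomorphisms of $C_c^\infty(G,k)$. A Mackey decomposition and two Frobenius reciprocities embed that ring into a product of spaces of twisted invariants in a completed group ring. These spaces are computed from a density theorem for the invariants of profinite permutation modules, and the image is then identified by comparison with the case of the commutative group $Z(G)$. Our proof needs none of these steps. There are two reasons for this. First, the values of $T \in \mathfrak{Z}(G)$ on the generators of the modules $k[G/U]$ already form the desired preimage of $T$, provided that they are supported on central cosets. Second, this support condition can be checked one coefficient at a time, and for that it is enough to find a single fixed point; no space of invariants has to be described.

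The ingredients are not new. The idea of combining the divisibility of orbit lengths by $p$ with a passage to the limit comes from Ardakov's work on centers of completed group algebras (\cite{Ard} Prop.\ 2.1) and its extension in \cite{AS} \S 5. A fixed point is extracted from a nonzero sum of coefficients, much as below, in Woods' proof of \cite{Woo} Thm.\ A. The action of $U \cap gUg^{-1}$ that we use is a translate of the twisted action in \cite{AS} \S 6, and the modules $k[G/U]$ serve as test objects in the appendix of that paper. Lastly, Lemma \ref{lem:coeff} is a version, free of Haar measures, of the passage in \cite{Ber} from the center to invariant distributions. What we add is the direct route from these ideas to the theorem.

The note is arranged as follows. In \S\ref{sec:perm} we attach to an element of $\mathfrak{Z}(G)$ an additive, conjugation invariant function on cosets. In \S\ref{sec:fixed} we show that this function vanishes on cosets disjoint from $Z(G)$, which proves Thm.\ \ref{thm:main}. These two sections rely only on the basic topology of pro-$p$ groups. In \S\ref{sec:compl}, which plays no part in the proof, we extend the theorem to coefficient rings such as $\mathbb{Z}$ and $\mathbb{Z}/p^n\mathbb{Z}$ and recover the application to algebraic groups.

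\section{Notation}

From now on $G$ is a topological group with an open pro-$p$ subgroup, and $Z := Z(G)$. We write $\cU$ for the set of open pro-$p$ subgroups of $G$; it is closed under pairwise intersections and is a basis of neighbourhoods of $1$. For $U \in \cU$ we let $k[G/U]$ be the permutation module with basis $[gU]$, $gU \in G/U$. It is smooth, since $gUg^{-1}$ fixes $[gU]$. If $V$ is in $\Mod(G)$ and $v$ lies in the subspace $V^U$ of $U$-fixed vectors, then $[gU] \mapsto gv$ defines a morphism $k[G/U] \to V$ in $\Mod(G)$, which we write as $t \mapsto t \cdot v$. For $T \in \mathfrak{Z}(G)$ we abbreviate $T_V(v)$ to $T(v)$.

\section{The action of the Bernstein center on permutation modules}\label{sec:perm}

We first express $\Phi_G$ in this notation. The groups $Z \cap U$, for $U \in \cU$, are cofinal among the compact open subgroups of $Z$, and $Z/(Z \cap U)$ identifies with the subset $ZU/U$ of $G/U$. Thus
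\begin{equation}\label{f:lim}
  \widehat{k[Z]} = \varprojlim_{U \in \cU} k[ZU/U], \qquad\text{with } k[ZU/U] \subseteq k[G/U].
\end{equation}
For $\lambda = (\lambda_U)_U$ in this limit, $\Phi_G(\lambda)$ is defined by
\begin{equation}\label{f:Phi}
  \Phi_G(\lambda)(v) := \lambda_U \cdot v \qquad\text{for $v \in V^U$}.
\end{equation}
The right hand side does not change when $U$ shrinks, so it is independent of $U$. On any finite collection of vectors $\Phi_G(\lambda)$ acts as a single element of $k[Z]$ does; hence it is linear, $G$-equivariant and natural in $V$. The map $\Phi_G$ is a $k$-algebra homomorphism because each $V^U$ is a $k[Z/(Z \cap U)]$-module.

Now fix an arbitrary $T \in \mathfrak{Z}(G)$. For $U \in \cU$ we define $t_U \in k[G/U]$ and its coefficients $c(gU) \in k$ by
\[ t_U := T([U]) = \sum_{gU \in G/U} c(gU)\,[gU]. \]

\begin{lemma}\label{lem:coeff}
Let $N \subseteq U$ be members of $\cU$.
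\begin{enumerate}
\item[(a)] $T(v) = t_U \cdot v$ for every $V$ in $\Mod(G)$ and every $v \in V^U$.
\item[(b)] The projection $k[G/N] \to k[G/U]$ sends $t_N$ to $t_U$. In other words,
\[ c(gU) = \sum_{xN \subseteq gU} c(xN) \qquad\text{for all $g \in G$}. \]
\item[(c)] If $h \in G$ normalises $N$, then $c(hxh^{-1}N) = c(xN)$ for all $x \in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) $T$ commutes with the morphism $t \mapsto t \cdot v$, which sends $[U]$ to $v$.

(b) $T$ commutes with the projection, which sends $[N]$ to $[U]$.

(c) The vector $[hN] = h[N]$ is fixed by $N$. The equivariance of $T$ and part (a) therefore give $h\,t_N = T([hN]) = t_N \cdot [hN]$, that is,
\[ \sum_{yN \in G/N} c(yN)\,[hyN] = \sum_{yN \in G/N} c(yN)\,[yhN]. \]
Compare the coefficients of $[hxN]$.
\end{proof}

\section{Fixed points in cosets}\label{sec:fixed}

In this section $k$ has \textbf{characteristic $p$}. We keep the element $T$ and its coefficients $c$.

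\begin{proposition}\label{prop:fixed}
Let $U \in \cU$ and $g \in G$. If $c(gU) \neq 0$, then some element of $gU$ has an open centraliser in $G$.
\end{proposition}
\begin{proof}
The open pro-$p$ subgroup $H := U \cap gUg^{-1}$ preserves $gU$ under conjugation, since $hgUh^{-1} = g(g^{-1}hg)U = gU$ for $h \in H$. Let $N$ be an open normal subgroup of $U$. Then $H$ acts continuously, by conjugation, on the finite set of cosets $xN \subseteq gU$, so the length of every orbit is a power of $p$. By Lemma \ref{lem:coeff}(c) the function $c$ is constant on orbits. An orbit of length greater than one therefore contributes zero to the sum in Lemma \ref{lem:coeff}(b). As $c(gU) \neq 0$, at least one coset is fixed by $H$. The union of the fixed cosets,
\[ F_N = \{ x \in gU : x^{-1}hxh^{-1} \in N \text{ for all } h \in H \}, \]
is thus a nonempty closed subset of $gU$.

Since $F_N \cap F_{N'} = F_{N \cap N'}$ and $gU$ is compact, there is an $x$ lying in every $F_N$. The open normal subgroups of $U$ intersect in $\{1\}$, so $x$ commutes with the open subgroup $H$.
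\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{f:Phi} we have $\Phi_G(\lambda)([U]) = \lambda_U$ for all $U \in \cU$, so $\Phi_G$ is injective.

Let $T \in \mathfrak{Z}(G)$. By Prop.\ \ref{prop:fixed} and the hypothesis on centralisers, every coset $gU$ with $c(gU) \neq 0$ meets $Z$. This says that $t_U \in k[ZU/U]$. By Lemma \ref{lem:coeff}(b) the family $\lambda := (t_U)_U$ lies in the limit \eqref{f:lim}, and $\Phi_G(\lambda) = T$ by \eqref{f:Phi} and Lemma \ref{lem:coeff}(a).
\end{proof}

\section{Other coefficient rings and algebraic groups}\label{sec:compl}

\begin{remark}
Thm.\ \ref{thm:main} remains true if $k$ is any commutative ring with $\bigcap_n p^nk = 0$, for instance $\mathbb{Z}$, $\mathbb{Z}_p$ or $\mathbb{Z}/p^n\mathbb{Z}$. (Coefficients in $\mathbb{Z}_p$ are already treated in \cite{Ard} for completed group algebras of countably based pro-$p$ groups.) Only the proof of Prop.\ \ref{prop:fixed} has to be adapted. Choose $n$ with $c(gU) \notin p^nk$, and let $F_N$ now be the union of those cosets $xN \subseteq gU$ whose $H$-orbit has length less than $p^n$. All other orbits contribute multiples of $p^n$ to $c(gU)$, so the closed set $F_N$ is nonempty. Moreover $F_{N'} \subseteq F_N$ for $N' \subseteq N$, so again some $x$ lies in every $F_N$. Finitely many distinct elements of $gU$ stay distinct modulo a small enough $N$. Hence $x$ has fewer than $p^n$ conjugates under $H$. Its centraliser in $H$ is then closed and of finite index, and therefore open.
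\end{remark}

We end with the examples given in \cite{AS} \S 6. Let $\mathbf{G}$ be a connected smooth algebraic group over a nonarchimedean local field $F$ of residue characteristic $p$, let $G := \mathbf{G}(F)$, and let $\cO$ be the local ring of $\mathbf{G}$ at the identity. We use three standard facts. The scheme $\mathbf{G}$ is separated, reduced and irreducible (for the last property see \cite{DG} II \S 5 Thm.\ 1.1). By the implicit function theorem $G$ is an $F$-analytic group; a regular system of parameters $s_1, \ldots, s_d$ of $\cO$ is a chart around $1$, in which each $f \in \cO$ is given near $1$ by its image in the completion $\widehat{\cO} = F[[s_1, \ldots, s_d]]$, a convergent power series. Every $F$-analytic group has an open pro-$p$ subgroup (\cite{Ser} Part II, Chap.\ IV, \S\S 8--9).

As in \cite{AS}, the condition on centralisers comes down to the identity theorem for power series.

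\begin{proposition}\label{prop:alg}
If $y \in G$ has an open centraliser in $G$, then conjugation by $y$ is the identity automorphism of $\mathbf{G}$. In particular $y \in Z(G)$.
\end{proposition}
\begin{proof}
Call this automorphism $\gamma$; it fixes $1$ and so acts on $\cO$. For $f \in \cO$ the function $\gamma^* f - f$ vanishes on a neighbourhood of $1$ in $G$, so its power series is zero. Since $\cO \to \widehat{\cO}$ is injective, $\gamma^* f = f$. Thus $\gamma$ acts trivially on the fraction field of $\cO$, which is the function field of $\mathbf{G}$. As $\mathbf{G}$ is integral and separated, $\gamma$ is the identity.
\end{proof}

\begin{corollary}
Let $k$ be a field of characteristic $p$. Then $\mathfrak{Z}(G) \cong \widehat{k[Z(G)]}$ for $G = \mathbf{G}(F)$, and $\mathfrak{Z}(G) \cong k[Z(G)]$ if $\mathbf{G}$ is semisimple.
\end{corollary}
\begin{proof}
By Prop.\ \ref{prop:alg} we may apply Thm.\ \ref{thm:main}. The same proposition shows that $Z(G)$ consists of points of the center of $\mathbf{G}$. For semisimple $\mathbf{G}$ it is therefore finite, and completing $k[Z(G)]$ has no effect.
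\end{proof}

\end{document}
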